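\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Wr}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\Mp}{\mathsf{M}_{\rm phys}}
\newcommand{\Bx}[3]{\begin{center}\setlength{\fboxsep}{3mm}
\fbox{\parbox{0.93\textwidth}{{\bf #1}\hfill{\bf Box #2}\par\smallskip #3}}\end{center}}

\begin{document}

\title{{\bf Optimally adjusted Einstein equations}\\
-- Removing gauge modes together with constraint violations --}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adjusted systems and constraint damping address one of the two kinds of unphysical error in a free evolution of the Einstein equations. Errors of the other kind are pure gauge. They satisfy every constraint and may still grow exponentially. We prove that both kinds can be removed at the linearized level. We use the generalized harmonic formulation with algebraic, time-dependent multipliers, so that no variable is added and the principal part is unchanged. On a compact region of a vacuum spacetime that lasts long enough for light to cross it, and under a mild condition on local Killing fields, both kinds of error can be reduced by any prescribed factor. For closed slices, the final perturbation is bounded by its gauge-invariant size, which no formulation can alter. For stationary regions with outflow boundaries, the Floquet spectrum of the whole system outside an arbitrarily small disk is exactly the physical one. In particular, slowly rotating Kerr--de Sitter black holes admit a fixed, time-periodic formulation in which all sufficiently regular linearized solutions converge exponentially, whether or not they satisfy the constraints.
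\end{abstract}

\tableofcontents

\section{Overview}

\subsection{Errors in a free evolution}

A free evolution integrates a hyperbolic reduction of the Einstein equations without enforcing the constraints. Reductions that describe the same spacetimes can treat errors very differently. Choosing among them is the formulation problem reviewed by Shinkai and Yoneda \cite{SY}. To first order, an error has three parts.

\Bx{Errors in a free evolution}{1.1}{
(1) Constraint violations. Their fate depends on the terms added off the constraint surface.\\
(2) Pure gauge perturbations. Their fate depends on the gauge condition.\\
(3) Physical perturbations. Their fate is the same in every formulation.}

The most one can ask of a formulation is therefore that (1) and (2) be negligible. We call such a formulation optimal, and in this article we construct one.

\subsection{The formulation problem: earlier work and present result}

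The earlier work falls into three groups (see Table \ref{tab}).

\begin{enumerate}
\item[(1)] {\it Constraint violations.} Following Detweiler \cite{Det} and Brodbeck et al.\ \cite{BFHR}, Shinkai and Yoneda added multiples of the constraints to the evolution equations. They judged the outcome by the eigenvalues of the homogenized constraint propagation, and conjectured that negative real parts give more stable evolutions \cite{SY}. Gundlach et al.\ \cite{GCHM} found algebraic terms that damp all non-constant constraint modes on flat space. Mode stability of the constraint propagation was achieved on Schwarzschild--de Sitter by Hintz and Vasy \cite{HV}, on subextremal Kerr--de Sitter by Hintz, Petersen and Vasy \cite{HPV}, and recently on subextremal Kerr by Hintz \cite{H26}.

\item[(2)] {\it Gauge modes.} Lindblom and Szil\'agyi \cite{LS} introduced the damped harmonic gauge on heuristic and numerical grounds. Growth can be removed by a choice of gauge in some expanding spacetimes \cite{Rin} and on the static de Sitter patch \cite{HV}. For black holes, Hintz and Vasy report that they could not eliminate the non-decaying modes by a choice of gauge \cite[\S1.1]{HV}. They compensate for them with gauge sources determined from the late-time behavior of the solution. The linear stability theorem of Fang \cite{Fang} also holds modulo gauge. Thornburg \cite{Tho} removes an unstable Lorenz-gauge mode of Schwarzschild by a nonlocal orthogonalization.

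\item[(3)] {\it Time-dependent feedback.} In finite dimensions, a memoryless output feedback becomes more powerful when its gain may vary in time. This is the subject of Brockett's problem \cite{Bro,AW,MA}. Ghisi, Gobbino and Haraux \cite{GGH} obtained arbitrary decay rates for abstract wave equations with a positive operator by time-dependent friction. We borrow this general idea. Our equations, however, have no positive conserved energy, and the feedback sees only the Lie derivative of the metric.
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
\hline\hline
 & background & constraint modes & gauge modes\\ \hline
Shinkai--Yoneda \cite{SY} & flat, Schwarzschild & eigenvalue criterion & not treated\\
Gundlach et al.\ \cite{GCHM} & flat & damped if non-constant & not treated\\
Hintz--Vasy \cite{HV} & Kerr--de Sitter, small spin & mode stability & compensated\\
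Hintz \cite{H26} & subextremal Kerr & mode stability & not treated\\
this article & vacuum regions of Box 3.1 & any reduction factor & any reduction factor\\ \hline
\end{tabular}
\caption{Control of the unphysical modes.}\label{tab}
\end{table}

Our main result is Box 3.2, and its consequences for black holes are Boxes 3.6 and 3.7. The essential new step is the control of the gauge modes, from which the control of the constraints follows by duality. The statements bound the actual propagators, with no frozen coefficients. They are existence theorems for the linearized equations, and their limits are listed in \S\ref{next}.

The signature is $(-+++)$, and $\Sigma_t$ are the time slices, with unit normal $n$. We write $\Lie\xi=\pounds_\xi g$ and $\bar h=h-\frac12 g\operatorname{tr}h$. Cauchy data belong to $\HH^r=H^r\times H^{r-1}$, with
\[
\|f(t)\|_r^2=\|f\|^2_{H^r(\Sigma_t)}+\|\partial_tf\|^2_{H^{r-1}(\Sigma_t)} .
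\]
For a compact domain $D$ with smooth boundary, $\|\cdot\|_{r,D}$ is the norm of the restriction space $\HH^r(D)$. The Wronskian
\[
\Wr(f,f')=\int_{\Sigma_t}(f\cdot\nabla_nf'-f'\cdot\nabla_nf)
\]
identifies the dual of $\HH^r(D)$ with the data in $\HH^{1-r}$ supported in $D$.

\section{The standard way and the two adjustments}
\setcounter{subsection}{-1}

\subsection{Strategy 0: The generalized harmonic formulation}

Let $g$ be a smooth solution of $R_{\mu\nu}=\Lambda g_{\mu\nu}$, and let $\tilde g$ be the evolved metric. We use the following standard family \cite{Fri,GCHM}.

\Bx{The adjusted harmonic system}{2.1}{
\vspace{-4mm}
\begin{align}
&2(\tilde R_{\mu\nu}-\Lambda\tilde g_{\mu\nu})-\tilde\nabla_\mu Z_\nu-\tilde\nabla_\nu Z_\mu-E_{\mu\nu}{}^{\alpha}Z_\alpha=0,\\
&Z_\mu=\tilde g_{\mu\nu}\tilde g^{\alpha\beta}(\tilde\Gamma^\nu_{\alpha\beta}-\Gamma^\nu_{\alpha\beta})+B_\mu{}^{\alpha\beta}(\tilde g_{\alpha\beta}-g_{\alpha\beta}).
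\end{align}
The multipliers $B$ and $E$ are prescribed tensor fields.}

For all $B$ and $E$ this is a system of quasilinear wave equations. The Hamiltonian and momentum constraints are linear combinations of $Z$ and its first derivatives. Solutions with $Z=0$ are vacuum spacetimes.

Put $W=\Box+\Lambda$ on one-forms, and $(Ph)_{\mu\nu}=\Box h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta}$. On an Einstein background, $P$ commutes with trace reversal and
\begin{equation}\label{id}
\dv\overline{\Lie\xi}=W\xi,\qquad P\Lie=\Lie W,\qquad \dv P=W\dv .
\end{equation}
The linearization of Box 2.1 in $h=\tilde g-g$ is
\begin{equation}\label{lin}
Ph+\Lie(Bh)+EZ=0,\qquad Z=\dv\bar h+Bh .
\end{equation}

\subsection{Strategy 1: Adjusting the constraint propagation}

The divergence of the trace reversal of (\ref{lin}) is
\begin{equation}\label{cp}
WZ+\dv\overline{EZ}=0 .
\end{equation}
This equation does not contain $B$.

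\subsection{Strategy 2: Adjusting the gauge propagation}

Let $h^0$ solve (\ref{lin}) with the same $E$ and with $B=0$. By (\ref{id}), $h=h^0+\Lie\xi$ solves (\ref{lin}), with the same $Z$, provided that
\begin{equation}\label{gp}
W_B\xi:=W\xi+B\Lie\xi=-Bh^0 .
\end{equation}
Thus switching on $B$ changes a solution only by a gauge transformation. The pure gauge solutions are $h=\Lie\xi$ with $W_B\xi=0$, an equation which does not contain $E$.

\subsection{Remarks}

We record three standard facts. Cauchy data are taken on slices near which the multipliers vanish.

\paragraph{(R1) Duality.} Let $B'$ be another multiplier, with transpose $B'^{\,T}$, and define $E$ by $\overline{EZ}=-2B'^{\,T}Z$. Then (\ref{cp}) is the formal adjoint of $W_{B'}\xi=0$. Hence $\Wr(Z,\xi)$ has the same value before and after the multipliers act. For the use of this duality see also \cite{H23}.

\paragraph{(R2) Killing charges.} If $Ph=0$ and $W\zeta=0$, with $\zeta$ spatially compactly supported, then
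\begin{equation}\label{taub}
\Wr(\dv\bar h,\zeta)=-\tfrac12\Wr(\bar h,\Lie\zeta).
\end{equation}
Indeed, let $\rho(t)$ rise from $0$ to $1$ near the slice. Up to a common sign, the left side is
\[
\int\zeta\cdot W(\rho\dv\bar h)=\int\zeta\cdot W\dv(\rho\bar h)=\int\zeta\cdot\dv P(\rho\bar h)=-\tfrac12\int\Lie\zeta\cdot P(\rho\bar h),
\]
which is the right side. In particular, on closed slices $\Wr(Z,K)=0$ for every Killing field $K$ (cf.\ \cite{Mon}).

\paragraph{(R3) Closed ranges.} All second derivatives of $\zeta$ are linear combinations of $\nabla\Lie\zeta$ and of curvature times $\zeta$. For solutions of $W\zeta=0$ this gives Korn's inequality
\[
\|\zeta\|_{r+1,D}\le C(\|\Lie\zeta\|_{r,D}+\|\zeta\|_{r,D}).
\]
It holds for integers $r\ge1$, and for all integers $r$ on a closed slice. By Rellich's theorem, the map $\zeta\mapsto\Lie\zeta$ on Cauchy data has closed range in $\HH^s(D)$ for $s\geq1$. It also has closed range on data of negative order supported in $D$. By (\ref{taub}) and the closed range theorem, the map $h\mapsto Z$ from $\HH^s(D)$ to $\HH^{s-1}(D)$ has closed range too.

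\section{A unified treatment: Optimally adjusted system}

\subsection{Settings and main statement}

We take $g=-\alpha^2dt^2+\gamma_{ij}dx^idx^j$ on a neighborhood of $[0,T]\times\Sigma$, with $\Sigma$ closed and connected.

\Bx{Settings}{3.1}{
Let $D\subset\Sigma_T$ and $D_0\subset\Sigma_0$ be compact domains with smooth boundary, and $\Omega=J^-(D)\cap\{t\ge0\}$. The interior of $D_0$ contains $\Omega\cap\Sigma_0$, and $g$ is vacuum near $\Omega\cup D_0$. We assume (C) or (X).

\smallskip
{\bf (C) Closed case.} $D=\Sigma_T$, $D_0=\Sigma_0$, and $\Sigma_0\subset I^-(x)$ for every $x\in\Sigma_T$.

\smallskip
{\bf (X) Excision case.} Both of the following hold.

(X1) From every point of $\Sigma_0$, some future timelike curve reaches the complement of $\Omega$ before time $T$.

(X2) There is a nonempty connected open set $O\subset\{t>0\}$ whose closure lies in $I^-(x)$ for every $x\in D$, and all of whose Killing fields extend to a neighborhood of $\Omega$.}

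In case (X) the closedness of $\Sigma$ is no restriction. One can double a large compact piece of the slices and extend the metric arbitrarily away from $\Omega\cup D_0$. The extension property in (X2) is automatic if $O$ has no Killing field. It also holds if $\Omega$ has a simply connected analytic neighborhood \cite{Nom}.

The {\it gauge-invariant size} of a perturbation is its distance from the pure gauge data,
\begin{equation}
|h(t)|_{s,D}=\min_{W\zeta=0}\|h(t)-\Lie\zeta(t)\|_{s,D}.
\end{equation}
By \S2.2 it does not depend on $B$, and for $Z=0$ it does not depend on $E$ either. It is a lower bound for every formulation, in the following sense. If $Z=0$, and $h'$ differs from $h$ by an arbitrary gauge transformation, then
\begin{equation}\label{lower}
|h(t)|_{s,D}\le C\|h'(t)\|_{s,D}.
\end{equation}
To see this, solve $W\xi=-\dv\bar h'$ with zero data at time $t$. Then $h'+\Lie\xi$ is in harmonic gauge, and its data are bounded by those of $h'$.

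\Bx{Theorem (optimal adjustment)}{3.2}{
Assume Box 3.1. Let $s\ge4$ be an integer and let $\varepsilon>0$. There are smooth multipliers $B$ and $E$, supported in $0<t<T$, such that the solutions of (\ref{lin}) have the following properties.

\smallskip
(a) $\|Z(T)\|_{s-1,D}\le\varepsilon\|Z(0)\|_{s-1,D_0}$.

\smallskip
(b) If $h$ is pure gauge, then $\|h(T)\|_{s,D}\le\varepsilon\|h(0)\|_{s,D_0}$.

\smallskip
(c) In case (C), every solution satisfies
\[
\|h(T)\|_s\le C_*|h(T)|_s+\varepsilon\|h(0)\|_s .
\]
The constant $C_*$ depends only on $s$ and on $g$ in the last unit of time. It does not depend on $\varepsilon$.

\smallskip
In case (X), one pair $(B,E)$ serves for any given finite set of values of $s$.}

\subsection{Procedures: Damping, transmission and steering}

The multiplier $B$ acts in three steps.
\begin{enumerate}
\item A weak oscillating multiplier writes the perturbation onto short gauge waves. A strong pulse reads these waves later, at other points. Together they imitate a nonlocal feedback.
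\item Strong damping turns the resulting kick into a displacement, which cancels the gauge error in a weak norm.
\item Damping of increasing strength erases the short waves and upgrades the weak norm to a strong one.
\end{enumerate}

We allow multipliers that are only piecewise smooth in $t$. By the energy estimate, the solution operator of (\ref{gp}) depends continuously, in operator norm, on $B\in L^1_tC^k_x$ for $k$ large. All our conclusions are bounds on operator norms with room to spare. So the multipliers can afterwards be smoothed, and cut off near the ends of their time intervals.

\subsubsection{Damping}

Let $\perp$ denote the component along $n$, and define
\begin{equation}\label{B0}
(B_0h)_\perp=\frac\alpha2\Big(h_{\perp\perp}+\frac14\gamma^{ij}h_{ij}\Big),\qquad (B_0h)_i=\alpha h_{\perp i}.
\end{equation}
A {\it damping multiplier} is $B=-\kappa(t)\alpha^{-2}B_0$, with $\kappa\ge0$ piecewise constant. It is similar to that of \cite{LS}. We have $p:=B_0\Lie\xi=\partial_t\xi+A\xi$, where $A$ is a first-order spatial operator. We may therefore use $(\xi,p)$ as Cauchy data, with equivalent norms. Let $U$ be the propagator of $W_B\xi=0$.

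\Bx{Lemma 1 (damping)}{3.3}{
(i) $U$ is bounded on each $\HH^r$, uniformly in the function $\kappa$.

\smallskip
(ii) Let $\kappa\ge1$ be constant on an interval of length $\tau$. The data $(\xi,p)=(f,-\kappa f)$ evolve across it to data of $\HH^0$ norm at most $C_\tau\kappa^{-1}\|f\|_{H^3}$.

\smallskip
(iii) Fix an interval and an integer $m\ge1$. There is $C_m$ such that, for every $\eta'>0$, some $\kappa$ gives a propagator $G=G_1+G_2$ across the interval with
\[
\|G_1\|_{\HH^{-m}\to\HH^m}\le C_m,\qquad \|G_2\|_{\HH^r\to\HH^r}\le\eta'\quad(|r|\le m).
\]

(iv) If $Ph=0$ and $W_B\xi=-Bh$, with zero data for $\xi$ at $t_1$, then $\|\xi(t)\|_{s+1}\le C\|h(t_1)\|_s$ uniformly in $\kappa$.}

The proof is in Appendix A.

\subsubsection{Transmission}

Let $\YY$ be a Hilbert space, and let $u\mapsto h_u$ be a bounded linear map from $\YY$ to the $C^2$ symmetric tensors on $[0,t_1]\times\Sigma$. We say that $u$ is {\it silent at} $x\in\Sigma_{t_1}$ if $h_u$ vanishes on $\partial J^-(x)\cap\{t\ge0\}$.

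\Bx{Lemma 2 (transmission)}{3.4}{
(i) Let $F$ be a bounded map from $\YY$ to the $H^2$ one-forms on $\Sigma_{t_1}$. Suppose that $(Fu)(x)=0$ whenever $u$ is silent at $x$. For every $\eta>0$ there is $B$ on $(0,t_1)$ such that the solution of $W_B\xi=-Bh_u$ with zero initial data satisfies
\[
\|(\xi,\partial_t\xi)(t_1)-(0,Fu)\|_{-1}\le\eta\|u\|\qquad\text{for all }u\in\YY .
\]

(ii) Suppose that $h_u$ solves a linear homogeneous system with principal part $\Box$ in $J^-(x)\cap\{t\ge0\}$, and that $u$ is silent at $x$. Then $h_u$ vanishes in that set.}

The proof is in Appendix B. In words, a local multiplier can imitate any linear feedback that respects causality.

\subsubsection{Steering}

\Bx{Lemma 3 (steering)}{3.5}{
Let $t_2>t_1$, and let $u\mapsto(f_u,v_u)\in H^3\times H^2$ be bounded and linear. Suppose that $f_u(x)=v_u(x)=0$ whenever $u$ is silent at $x$. For every $\eta>0$ there is $B$ on $(0,t_2)$, a damping multiplier on $(t_1,t_2)$, with the following property.

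\smallskip
Let $\xi$ solve $W_B\xi=-Bh_u$ up to $t_1$, with zero initial data. Let $\xi'$ solve $W_B\xi'=0$ after $t_1$, with data $(\xi,p)(t_1)+(f_u,v_u)$. Then $\|\xi'(t_2)\|_{-1}\le\eta\|u\|$.}

{\it Proof.} Take $\kappa$ constant on $(t_1,t_2)$. Apply Lemma 2 to $Fu=-v_u-\kappa f_u$, with tolerance $\eta_1$. The data of $\xi'$ are then $(f_u,-\kappa f_u)$, up to $C\eta_1\|u\|$ in $\HH^{-1}$. Lemma 1(i),(ii) give
\[
\|\xi'(t_2)\|_{-1}\le C(\kappa^{-1}+\eta_1)\|u\|,
\]
with $C$ independent of $\kappa$. Choose $\kappa$ large and $\eta_1$ small. \hfill$\square$

\subsection{Proof of the theorem}

We take $m=s+1$ in Lemma 1(iii), with the largest $s$ if there are several. The chronological relation is open and the sets in Box 3.1 are compact. Hence the causal assumptions persist when the slices and domains are moved slightly. The number $\tau\in(0,\frac12]$ below is chosen small enough for this, before any other parameter. Put $t_1=T-2\tau$ and $t_2=T-\tau$.

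\subsubsection{Gauge modes in case (X)}\label{gaugeX}

Let $\YY=\HH^5$. Let $\zeta$ solve $W\zeta=0$ with initial data $u$, and put $h_u=\Lie\zeta$. Let $K$ be the $L^2(O)$ projection of $\zeta$ on the Killing fields of $O$, taken with any positive inner product. Extend $K$ to a neighborhood of $\Omega$, linearly in $u$. Let $\chi$ be a cutoff on $\Sigma_{t_1}$, equal to $1$ near $\Omega$ and supported close to $\Omega$. Define $(f_u,v_u)$ as $\chi$ times the data $(\xi,p)$ of $\zeta-K$.

Suppose that $u$ is silent at $x\in\operatorname{supp}\chi$. Since $Ph_u=0$ in $J^-(x)\cap\{t\geq0\}$, Lemma 2(ii) shows that $\zeta$ is a Killing field on $I^-(x)\cap\{t>0\}$. This set is connected and contains $O$, where $\zeta=K$. So $\zeta=K$ on all of it, and $f_u(x)=v_u(x)=0$.

Lemma 3 therefore applies. On $(t_2,T)$ we use the damping of Lemma 1(iii). The solution of $W_B(\cdot)=0$ with initial data $u$ is $\zeta+\xi$ up to time $t_1$. After $t_1$ it equals $K+\xi'$ near $\Omega$, because $W_BK=0$ and the propagation speed is finite.

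The energy estimate gives $\|\xi'(t_2)\|_{s+1}\le C_B\|u\|_{s+1}$, where $C_B$ depends on the multiplier chosen before $t_2$. Hence
\begin{equation}\label{key}
\|\xi'(T)\|_{s+1}\le C\big(C_m\eta+C_B\eta'\big)\|u\|_{s+1}.
\end{equation}
The constant $C_m$ is known in advance. We choose $\eta$ first, which fixes $C_B$, and then $\eta'$. The coefficient in (\ref{key}) can thus be made as small as we like.

On $D$ we have $h=\Lie\xi'$ at time $T$. By (R3), given pure gauge data on $D_0$ come from some $u$ with $\|u\|_{s+1}\le C\|h(0)\|_{s,D_0}$. This proves (b) in case (X).

\subsubsection{Constraint violations}

We apply Lemma 3 with time reversed. The evolution starts at $t_2$, the reading takes place at time $\tau$, and the damping acts on $(0,\tau)$.

In case (C), let $D'=\Sigma_{t_2}$. In case (X), let $D'\subset\Sigma_{t_2}$ be a smooth domain containing $\Omega\cap\Sigma_{t_2}$ in its interior. We take it so small that:
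\begin{itemize}
\item $J^-(D')\cap\{t\ge0\}$ lies in the vacuum region and meets $\Sigma_0$ inside $D_0$;
\item for every $x\in\Sigma_\tau$, the set $I^+(x)\cap\{t<t_2\}$ contains a point outside $J^-(D')$.
\end{itemize}
The second property comes from (X1).

Let $\YY$ consist of the data $u\in\HH^5$ at $t_2$ that are supported in $D'$. Let $\zeta$ be the corresponding solution of $W\zeta=0$, and put $h_u=\Lie\zeta$. Then $Ph_u=0$ for $0\le t\le t_2$, since $\zeta$ is supported in the vacuum region. Put $K=0$ in case (X). In case (C), let $K$ be the orthogonal projection of $u$ on the Killing fields. Let $(f_u,v_u)$ be the data of $\zeta-K$ at time $\tau$.

If $u$ is silent at $x$, then $\zeta$ is a Killing field on $I^+(x)\cap\{t<t_2\}$. In case (X) it vanishes on an open subset of this connected set, and hence on all of it. In case (C) the data of $h_u$ on $\Sigma_{t_2}$ vanish, so $\zeta=K$. In both cases $f_u(x)=v_u(x)=0$.

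Lemma 3 now gives $B'$ such that the solution of $W_{B'}\xi=0$ with data $u$ at $t_2$ satisfies
\[
\|\xi(0)-K(0)\|_{-1}\le\eta\|u\|_5 .
\]
Define $E$ from $B'$ as in (R1). By (R1) and (R2), the value of $\Wr(Z,\xi)$ at $t_2$ equals the value of $\Wr(Z,\xi-K)$ at $0$. The data of $\xi-K$ at time $0$ are supported in $D_0$. Therefore
\[
\|Z(t_2)\|_{-4,D'}\le C\eta\|Z(0)\|_{2,D_0}.
\]
The energy estimate also gives $\|Z(t_2)\|_{s-1,D'}\le C_{B'}\|Z(0)\|_{s-1,D_0}$.

On $(t_2,T)$, let $B'$ be the time-reversed damping of Lemma 1(iii). The propagator of (\ref{cp}) across this interval is then the adjoint $G_1^*+G_2^*$. Here $G_1^*:\HH^{-4}\to\HH^{s-1}$ has norm at most $CC_m$, and $G_2^*$ has norm at most $C\eta'$ on $\HH^{s-1}$. We apply it to $Z(t_2)$ multiplied by a cutoff that is supported in $D'$ and equals $1$ near $\Omega$. The result is
\[
\|Z(T)\|_{s-1,D}\le C\big(C_m\eta+C_{B'}\eta'\big)\|Z(0)\|_{s-1,D_0}.
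\]
Choosing $\eta$ and then $\eta'$ proves (a). Since (\ref{cp}) does not contain $B$, and the gauge propagation does not contain $E$, the two adjustments can act at the same time.

\subsubsection{The whole system in case (C)}

Condition (C) also holds on $[0,t_1]$. We first choose $E$, supported in $(0,t_1)$, by the preceding argument on that interval. After $t_1$ the field $Z$ obeys $WZ=0$, which costs only a fixed constant. So (a) holds.

Let $\YY=\HH^s$, and let $h_u=h^0$ be the solution with data $u$ and $B=0$. For $t\ge t_1$ we decompose
\[
h^0=h^\flat+\Lie\zeta,\qquad Ph^\flat=0,\qquad W\zeta=0,\qquad \|h^\flat(t_1)\|_s=|h^0(t_1)|_s .
\]
By (R3), the data $(f_u,v_u)$ of $\zeta$ can be taken to be a bounded linear function of $u$ with values in $\HH^{s+1}$. If $u$ is silent at any point, then $u=0$ by Lemma 2(ii) and (C). So Lemma 3 applies. We again use Lemma 1(iii) on $(t_2,T)$.

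For $t\ge t_1$ the solution of (\ref{lin}) is
\[
h=h^\flat+\Lie\xi^\flat+\Lie\xi' ,
\]
where $W_B\xi^\flat=-Bh^\flat$ with zero data at $t_1$, and $\xi'$ is as in Lemma 3. As in (\ref{key}), the last term can be made smaller than $\varepsilon\|u\|_s$ at time $T$. By Lemma 1(iv), the first two terms are bounded by $C|h^0(t_1)|_s$, uniformly in the damping.

The free evolution on $[t_1,T]$ is invertible and preserves pure gauge data. Hence
\[
|h^0(t_1)|_s\le C|h^0(T)|_s=C|h(T)|_s .
\]
These constants involve only $s$ and the metric in the last unit of time. This proves (c), and (b) is its special case $|h(T)|_s=0$. \hfill$\square$

\subsection{Applications to black holes}

\subsubsection{Kerr spacetimes}

Take Kerr--Schild slices of a Kerr spacetime, extremal or not, and $D=\{r_+\le r\le R\}$. Observers at bounded radius can fall into the hole within a bounded time. Observers at large radius leave $\Omega$ by staying at rest. This gives (X1) for large $T$. A small set $O$ in the exterior satisfies (X2) for large $T$, because the region is analytic and simply connected. So (a) and (b) hold for every spin and every $R$.

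\subsubsection{Stationary regions with outflow boundaries}

Suppose that $g$ is stationary, that the slices are carried to one another by the Killing flow, and that (X) holds with $D_0$ the translate of $D$. We repeat $B$ and $E$ with period $T$. Let $\MM$ be the period map of (\ref{lin}) on $\HH^s(D)$.

Let $\mathcal C$ be the data with $Z=0$, and let $\mathcal G\subset\mathcal C$ be the pure gauge data. Both subspaces are closed and invariant. The induced map $\Mp$ on $\mathcal C/\mathcal G$ is the evolution of linearized gravity modulo gauge. It does not depend on $B$ or $E$.

\Bx{Corollary 1 (only the physical spectrum remains)}{3.6}{
For every $\varepsilon>0$ there are time-periodic multipliers such that
\[
\operatorname{spec}\MM\cap\{|\mu|>\varepsilon\}=\operatorname{spec}\Mp\cap\{|\mu|>\varepsilon\}.
\]
All constraint violations and all pure gauge solutions decay at least like $\varepsilon^{t/T}$.}

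{\it Proof.} The decay follows by iterating (a) and (b). By (b), $\MM$ has norm at most $\varepsilon$ on $\mathcal G$. By (R3), the norm of $\HH^s(D)/\mathcal C$ is equivalent to the norm of $Z$. So by (a), $\MM$ has spectral radius at most $\varepsilon$ on this quotient. For $|\mu|>\varepsilon$, the operator $\mu-\MM$ is thus invertible on $\mathcal G$ and on $\HH^s(D)/\mathcal C$. Hence it is invertible on $\HH^s(D)$ exactly when it is invertible on $\mathcal C/\mathcal G$. \hfill$\square$

\subsubsection{Kerr--de Sitter spacetimes}

Let $D$ extend slightly beyond both horizons of a subextremal Kerr--de Sitter black hole. Its boundaries are spacelike outflow boundaries. From every point some timelike curve leaves $D$. Every point lies in the future of a small exterior set $O$, once that set is moved far enough back along the Killing flow. By compactness and analyticity, (X) holds for large $T$, and Corollary 1 applies.

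For slow rotation we can use the linear stability theorem of Hintz and Vasy \cite[Theorem 10.5]{HV}, in the following form. For each $s$ there are $s'\ge s$ and $a>0$ such that every solution of the linearized Einstein equations with data in $\HH^{s'}(D)$ is a sum of three terms: a linearized Kerr--de Sitter metric, a pure gauge term, and a remainder that is $O(e^{-at})$ in $\HH^s(D)$. By (\ref{lower}) and the uniform boundedness principle,
\begin{equation}\label{HVeq}
|\Mp^k\,y-y_\infty|_{s,D}\le Ce^{-akT}|y|_{s',D}.
\end{equation}
Here $y_\infty$ is the class of a linearized Kerr--de Sitter metric, and it depends linearly and boundedly on $y$.

\Bx{Corollary 2 (a fixed stable formulation of a black hole)}{3.7}{
On a slowly rotating Kerr--de Sitter spacetime, for each $s\ge4$, there are time-periodic multipliers with the following property. Every solution of (\ref{lin}) with data in $\HH^{s'}(D)$ converges in $\HH^s(D)$, at the rate $e^{-at}$, to a time-periodic solution. The data need not satisfy the constraints. The limit satisfies them, and is a linearized Kerr--de Sitter metric up to a periodic pure gauge term.}

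{\it Proof.} Apply the theorem for both $s$ and $s'$, with $\varepsilon<e^{-aT}$. Put $h_k=\MM^kh_0$. By (a) and (R3), we can write $h_k=c_k+e_k$ with $c_k\in\mathcal C$ and $\|e_k\|_{s',D}\le C\varepsilon^k$. Then $d_k=c_{k+1}-\MM c_k$ lies in $\mathcal C$ and is $O(\varepsilon^k)$ in the same norm. In $\mathcal C/\mathcal G$ we have
\[
c_k=\Mp^k c_0+\sum_{j<k}\Mp^{k-1-j}d_j .
\]
By (\ref{HVeq}), this converges at the rate $e^{-akT}$ to the class of a linearized Kerr--de Sitter metric. So $u_k=h_{k+1}-h_k$ satisfies $|u_k|_{s,D}\le Ce^{-akT}$.

Split $u_k$ orthogonally into its part in $\mathcal G$ and the rest. Since $u_{k+1}=\MM u_k$, property (b) gives
\[
\|u_{k+1}\|_{s,D}\le\|\MM\|\,|u_k|_{s,D}+\varepsilon\|u_k\|_{s,D}.
\]
Hence $\|u_k\|_{s,D}\le Ce^{-akT}$, and $h_k$ converges to a fixed point of $\MM$ in $\mathcal C$. Intermediate times are covered by the energy estimate over one period. \hfill$\square$

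\subsection{Remarks}

\paragraph{A waiting time is necessary.} Suppose that the slices are closed and that $K\neq0$ is a Killing field. Suppose also that $x,x'\in\Sigma_T$ have disjoint pasts in $\Sigma_0$. Choose data for $\xi$ that equal $K$ near the first past and $0$ near the second. For every $B$, we then have $\xi=K$ near $x$ and $\xi=0$ near $x'$. So $\xi(T)$ stays a fixed distance from all Killing fields. By (R3), $\|\Lie\xi(T)\|_s$ has a positive lower bound independent of $B$. Thus (b) fails without some causal condition.

\paragraph{Relation to the eigenvalue criterion.} Negative constraint amplification factors \cite{SY} concern only (\ref{cp}), and cannot detect growth in the gauge propagation. Once both subsystems are controlled, Corollary 1 shows that the growth rate of the whole system is the physical one.

\section{Outlook}

\subsection{What we have achieved}

\begin{itemize}
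\item Algebraic multipliers can reduce both constraint violations and gauge perturbations by any factor, on backgrounds with no symmetry or smallness assumption.
\item On closed slices, the final error is comparable to the lower bound (\ref{lower}) that holds in every formulation, up to an arbitrarily small remainder.
\item On Kerr--de Sitter, the unphysical non-decaying modes can be removed by a formulation fixed in advance, if time-periodic coefficients are allowed.
\end{itemize}

\subsection{Next steps}\label{next}

\paragraph{Size of the multipliers.} The multipliers depend on the background and oscillate rapidly. We have not bounded their size, and errors may be large at intermediate times. An initial constraint violation may also leave behind a physical perturbation, with a constant that depends on $\varepsilon$. We have made no numerical tests.

\paragraph{Stationary multipliers and infinity.} We do not know whether time-independent multipliers can give Corollary 1. Our regions are compact, so we do not recover the stationary results of \cite{H26}, which control the behavior at spatial infinity.

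\paragraph{Nonlinear evolution.} For the nonlinear system of Box 2.1, our estimates describe only the derivative of the evolution map at $g$. A nonlinear version of Corollary 2 is not proved here.

\subsection{Final remarks}

For the regions considered, and to first order, locality and hyperbolicity put no limit on how strongly the unphysical errors can be suppressed. What remains of the formulation problem there is to obtain this suppression with multipliers of moderate size.

\appendix

\section{Estimates for the damped gauge propagation}

We prove Lemma 1. The energy is that of a relaxation system with subcharacteristic speed, as in Jin and Xin \cite{JX}.

\subsection{First-order form and the uniform bound}

From (\ref{B0}), up to terms of order zero,
\[
(A\xi)_\perp=\tfrac14\alpha\,\partial^i\xi_i,\qquad (A\xi)_i=\alpha\,\partial_i\xi_\perp .
\]
This is acoustics with half the speed of light. For the $L^2$ product with integrand $4\xi_\perp\xi'_\perp+\gamma^{ij}\xi_i\xi'_j$, the operator $A+A^*$ has order zero.

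Put $Q=-\alpha^2\Delta_\gamma$. The principal symbol of $Q+A^2$ is $\alpha^2|k|^2(1-\frac14\Pi)$, where $\Pi$ projects on the normal and longitudinal components. It is positive, and it commutes with the symbol of $A$. Let $L\ge1$ be a self-adjoint operator with this principal symbol, smooth in $t$. The equation $W_B\xi=0$ reads $\partial_t^2\xi+Q\xi+\kappa p=$ (first-order terms independent of $\kappa$). Equivalently,
\begin{equation}\label{relax}
\partial_t\xi=p-A\xi,\qquad \partial_tp=-\kappa p+Ap-L\xi+R_0p+R_1\xi ,
\end{equation}
where $R_j$ has order $j$ and does not depend on $\kappa$.

Conjugation by a power of a fixed operator $1-\Delta$ preserves this form and commutes with $\kappa(t)$. So it suffices to work in $\HH^1$. Norms without a subscript are now $L^2$ norms. Let
\[
\mathcal E=\|p\|^2+\langle L\xi,\xi\rangle .
\]
In $d\mathcal E/dt$, the terms $\langle L\xi,p\rangle$ cancel. The operator $LA+A^*L$ has order two, because the principal symbols commute. Hence
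\begin{equation}\label{en}
\frac{d\mathcal E}{dt}\le-2\kappa\|p\|^2+C\mathcal E .
\end{equation}
This proves (i).

\subsection{The rapidly decaying solutions}

Let $\sigma$ be the time elapsed since the start of the interval. Subtract $e^{-\kappa\sigma}(f,-\kappa f)$ from the solution, and normalize $\|f\|_{H^3}=1$. The remainder $(\xi',p')$ has zero data. It solves (\ref{relax}) with sources that are $O(e^{-\kappa\sigma})$ in $H^2$ and $O(\kappa e^{-\kappa\sigma})$ in $H^1$, respectively. By (i) and Duhamel's formula, it is $O(1)$ in $\HH^2$.

The second equation then gives $\|(\partial_t+\kappa)p'\|\le C(1+\kappa e^{-\kappa\sigma})$. Therefore
\[
\|p'\|\le C(\kappa^{-1}+\kappa\sigma e^{-\kappa\sigma}).
\]
The time integral of this bound is $O(\kappa^{-1})$. The $L^2$ estimate for $\partial_t+A$ in the first equation gives $\|\xi'\|\le C\kappa^{-1}$. At $\sigma=\tau$ the exponential terms are also $O(\kappa^{-1})$. This proves (ii).

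\subsection{Removal of the short waves}

Let $\kappa\ge1$ be constant. From (\ref{relax}),
\[
\frac d{dt}\langle\xi,p\rangle\le C\|p\|^2-\tfrac12\langle L\xi,\xi\rangle+C\kappa^2\|\xi\|^2 .
\]
Put $\mathcal F=\mathcal E+\delta\kappa\langle\xi,p\rangle$, with $\delta>0$ small and fixed. Then $|\mathcal F-\mathcal E|\le\frac12\mathcal E+C\kappa^2\|\xi\|^2$. For large $\kappa$, inequality (\ref{en}) gives
\[
\frac{d\mathcal F}{dt}\le-2c\kappa\mathcal F+C\kappa^3\|\xi\|^2
\]
with some $c>0$. We bound $\|\xi\|$ by (i), one order lower. Over an interval of length $\sigma$ we obtain
\begin{equation}\label{LY}
\|Uu\|_r\le C\big(e^{-c\kappa\sigma}\|u\|_r+\kappa\|u\|_{r-1}\big).
\end{equation}
For bounded $\kappa$ this already follows from (i).

Let the given interval have length $\tau$. Inside it, take consecutive intervals $I_j$ of length $\tau2^{-j}$, for $1\le j\le N$. Put $\kappa=4^j$ on $I_j$ and $\kappa=0$ elsewhere. Split one $I_j$ into $\ell$ equal parts, and apply (\ref{LY}) on them at the orders $r,r-1,\dots,r-\ell+1$. Use (i) on the rest of the interval. Since $4^{j\ell}\exp(-c\tau2^j/\ell)\le C2^{-j\ell}$, we get
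\begin{equation}\label{dy}
\|Gu\|_r\le C\big(2^{-j\ell}\|u\|_r+4^{j\ell}\|u\|_{r-\ell}\big),\qquad 0\le j\le N .
\end{equation}
The constant does not depend on $j$ or $N$. The case $j=0$ is (i).

Let $\Pi_j$ be the spectral projection of $(1-\Delta)^{1/2}$ on $[8^j,8^{j+1})$. Put
\[
G_1=G\sum_{0\le j<N}\Pi_j,\qquad G_2=G-G_1,\qquad \ell=6m+1 .
\]
For $j<N$, inequality (\ref{dy}) gives
\[
\|G\Pi_ju\|_m\le C2^{-j\ell}\|\Pi_ju\|_m\le C2^{-j}\|u\|_{-m}.
\]
So $G_1$ is bounded independently of $N$. With $j=N$, the same inequality gives $\|G_2u\|_r\le C2^{-N\ell}\|u\|_r$. Taking $N$ large proves (iii).

\subsection{The bound in the presence of physical waves}

Put $q=B_0h$, and redefine $p=q+\partial_t\xi+A\xi$. Introduce
\[
\hat\xi=\xi-L^{-1}(\partial_t-A)q .
\]
The equation $W_B\xi=-Bh$ becomes
\begin{align*}
\partial_t\hat\xi&=p-A\hat\xi-\big[q+(\partial_t+A)L^{-1}(\partial_t-A)q\big],\\
\partial_tp&=-\kappa p+Ap-L\hat\xi+R_0p+R_1\hat\xi+S .
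\end{align*}
Here $S$ does not depend on $\kappa$, and $\|S\|_{H^s}\le C\|h\|_s$.

Since $Ph=0$, we have $(\partial_t+A)(\partial_t-A)q=-Lq$, up to a term bounded in $H^{s-1}$ by $\|h\|_s$. The commutator $[\partial_t+A,L^{-1}]$ has order $-2$. So the square bracket is bounded in $H^{s+1}$ by $C\|h\|_s$. Thus $(\hat\xi,p)$ solves (\ref{relax}) with data and sources bounded in $\HH^{s+1}$, independently of $\kappa$. Statement (i) and Duhamel's formula prove (iv). \hfill$\square$

\section{Transmission by short gauge waves}

We prove Lemma 2. The tool is ordinary geometric optics.

\subsection{Channels}

A {\it channel} consists of three objects.
\begin{itemize}
\item A real function $\varphi$ on an open set, with $\nabla\varphi$ null and nonzero.
\item A smooth multiplier $b$, compactly supported in that set and in $0<t<t_1$. The integral curves of $\nabla\varphi$ from $\operatorname{supp}b$ must stay in the set up to time $t_1$.
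\item A smooth field $\beta$ on $\Sigma_{t_1}$, compactly supported in the set, which maps spatial symmetric tensors to one-forms.
\end{itemize}
Given $h$, let $a$ solve
\begin{equation}\label{tr}
2\nabla^\mu\varphi\,\nabla_\mu a+(\Box\varphi)a=bh,
\end{equation}
with $a=0$ before the rays meet $\operatorname{supp}b$. Put $w_{kl}=a_k\partial_l\varphi+a_l\partial_k\varphi$ on $\Sigma_{t_1}$. The {\it channel operator} is $h\mapsto\frac12\beta(w)$. It is unchanged when $\varphi$ is multiplied by a positive constant.

\subsection{Realizing a finite sum of channels}

Take finitely many channels $(\varphi_j,b_j,\beta_j)$. Rescale the phases so that the lengths of their spatial gradients lie in disjoint ranges on the relevant compact sets. Then the spatial gradients of $\varphi_i\pm\varphi_j$ do not vanish for $i\ne j$. All error terms below are uniform for $\|h\|_{C^2}\le1$.

\paragraph{Writing.} For large $\omega$, use the multiplier
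\[
B^{\rm w}=-\omega^{-1/2}\sum_j\cos(\omega\varphi_j)\,b_j .
\]
Let $\xi^{(1)}$ solve $W\xi^{(1)}=-B^{\rm w}h$ with zero data. It is $O(\omega^{-1/2})$ in $\HH^1$. The true solution $\xi$ satisfies
\[
W_{B^{\rm w}}(\xi-\xi^{(1)})=-B^{\rm w}\Lie\xi^{(1)}=O(\omega^{-1})\quad\text{in }L^2 .
\]
The $\HH^1$ energy estimate involves only the supremum of $B^{\rm w}$. So $\xi-\xi^{(1)}=O(\omega^{-1})$ in $\HH^1$.

By (\ref{tr}),
\[
W\big(\omega^{-3/2}a_j\sin\omega\varphi_j\big)=\omega^{-1/2}\cos(\omega\varphi_j)\,b_jh+\omega^{-3/2}(Wa_j)\sin\omega\varphi_j .
\]
Hence $\xi=\omega^{-3/2}\sum_ja_j\sin\omega\varphi_j+O(\omega^{-1})$ in $\HH^1$. On $\Sigma_{t_1}$, the spatial components of $\Lie\xi$ are therefore
\begin{equation}\label{sp}
(\Lie\xi)_{\rm sp}=\omega^{-1/2}\sum_j\cos(\omega\varphi_j)\,w_j+O(\omega^{-1})\quad\text{in }L^2 .
\end{equation}

\paragraph{Reading.} On $(t_1-\theta,t_1)$, add the pulse
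\[
B^{\rm r}h=\theta^{-1}\alpha^{-2}\,b^{\rm r}(h_{\rm sp}),\qquad b^{\rm r}=\omega^{1/2}\sum_i\cos(\omega\varphi_i)\,\beta_i ,
\]
with the phases evaluated at $t_1$. Keep $\omega$ fixed and let $\theta\to0$. The pulse is bounded in $L^1_tC^k_x$, so $\xi$ stays bounded in $\HH^3$. In particular, $\xi$ changes by $O(\theta)$ in $H^2$ during the pulse.

The tensor $(\Lie\xi)_{\rm sp}$ contains no time derivative of $\xi$, so it changes by $O(\theta)$ in $H^1$. Integrating the equation across the pulse, we find that $\partial_t\xi$ increases by $b^{\rm r}(h+\Lie\xi)_{\rm sp}+O(\theta)$. By (\ref{sp}), the main term is
\[
\sum_{i,j}\cos(\omega\varphi_i)\cos(\omega\varphi_j)\,\beta_i(w_j)+\omega^{1/2}\sum_i\cos(\omega\varphi_i)\,\beta_i(h_{\rm sp})+O(\omega^{-1/2}),
\]
with the error in $L^2$.

If the gradient of $\psi$ does not vanish on the support of $f$, integration by parts gives $\|e^{i\omega\psi}f\|_{H^{-1}}\le C\omega^{-1}\|f\|_{H^1}$. So every oscillating term above is $O(\omega^{-1/2})$ in $H^{-1}$. Taking $\theta$ small, we obtain
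\begin{equation}\label{real}
(\xi,\partial_t\xi)(t_1)=\Big(0,\ \tfrac12\sum_j\beta_j(w_j)\Big)+O(\omega^{-1/2})\quad\text{in }\HH^0 .
\end{equation}

\subsection{The span of the channels}

Compose the channel operators with $u\mapsto h_u$. Let $\mathcal S$ be their closed linear span in the bounded operators from $\YY$ to $H^{-2}(\Sigma_{t_1})$. By (\ref{real}), Lemma 2(i) follows once we show that $F\in\mathcal S$.

Fix $x\in\Sigma_{t_1}$. Every point $z'\ne x$ of $\partial J^-(x)\cap\{t\ge0\}$ is joined to $x$ by an achronal null geodesic segment. The interior points $z$ of these segments are dense in $\partial J^-(x)\cap\{t\ge0\}$.

For such a point $z$, choose $z''$ strictly between $z'$ and $z$. By achronality, no point after $z''$, up to and including $x$, is conjugate to $z''$ \cite[Proposition 4.5.12]{HE}. Hence the future light cones from a short timelike curve through $z''$ foliate a neighborhood of the segment from $z$ to $x$. The parameter of that curve defines a phase $\varphi$ there.

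Let $\lambda$ be a linear functional on the symmetric tensors at $z$, extended smoothly. Let $e$ be a one-form that is parallel along the segment and equals the spatial gradient of $\varphi$ at $x$. Take $bh=\rho\,\lambda(h)\,e$, where $\rho$ is a bump function near $z$.

First let $\beta$ concentrate at $x$. Then let $\rho$ concentrate at $z$, with unit integral along the segment. By (\ref{tr}), $w_{kl}(x)$ tends to a fixed nonzero multiple of $\lambda(h(z))\,\partial_k\varphi\,\partial_l\varphi$. Both limits are uniform for $h$ bounded in $C^2$. Since $\beta$ is arbitrary, $\mathcal S$ contains all the operators
\[
u\longmapsto\lambda\big(h_u(z)\big)\,v\,\delta_x ,
\]
where $v$ is any one-form at $x$.

The common kernel of the functionals $u\mapsto\lambda(h_u(z))$ is the set of $u$ that are silent at $x$. Each component of $u\mapsto(Fu)(x)$ vanishes on this kernel. By the Hahn--Banach theorem, it lies in the closed span of these functionals. So $u\mapsto(Fu)(x)\,\delta_x$ belongs to $\mathcal S$.

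This operator depends continuously on $x$ in norm, because $H^2\subset C^{1/2}$ in three dimensions. Its integral over $x$ is $F$. Hence $F\in\mathcal S$, which proves Lemma 2(i).

\subsection{Uniqueness inside a light cone}

Lemma 2(ii) is the uniqueness theorem for the characteristic Cauchy problem \cite{Hor}. We recall the argument.

The set $\partial J^-(x)$ is an achronal Lipschitz graph ruled by null geodesics. At almost every point it has a tangent plane, with a null conormal $\nu$. Since $h_u$ vanishes on the graph, its gradient there is proportional to $\nu$. The usual stress tensor of $h_u$, formed with a positive inner product on its components, therefore has zero flux through the graph.

The energy of $h_u$ on $J^-(x)\cap\Sigma_t$, including the $L^2$ term, vanishes at $t=t_1$. Gronwall's inequality, applied toward the past, shows that it vanishes for $0\le t\le t_1$. \hfill$\square$

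\begin{thebibliography}{99}
\bibitem{SY} H. Shinkai and G. Yoneda, Re-formulating the Einstein equations for stable numerical simulations, gr-qc/0209111.
\bibitem{Det} S. Detweiler, Phys. Rev. D {\bf 35}, 1095 (1987).
\bibitem{BFHR} O. Brodbeck, S. Frittelli, P. H\"ubner and O. A. Reula, J. Math. Phys. {\bf 40}, 909 (1999).
\bibitem{GCHM} C. Gundlach, G. Calabrese, I. Hinder and J. M. Mart\'in-Garc\'ia, Class. Quantum Grav. {\bf 22}, 3767 (2005).
\bibitem{HV} P. Hintz and A. Vasy, Acta Math. {\bf 220}, 1 (2018).
\bibitem{HPV} P. Hintz, O. Petersen and A. Vasy, Conditional non-linear stability of Kerr--de Sitter spacetimes in the full subextremal range, preprint (2025).
\bibitem{H26} P. Hintz, Constraint damping on subextremal Kerr spacetimes, arXiv:2606.27658.
\bibitem{LS} L. Lindblom and B. Szil\'agyi, Phys. Rev. D {\bf 80}, 084019 (2009).
\bibitem{Rin} H. Ringstr\"om, Invent. Math. {\bf 173}, 123 (2008).
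\bibitem{Fang} A. J. Fang, Linear stability of the slowly-rotating Kerr--de Sitter family, arXiv:2207.07902.
\bibitem{Tho} J. Thornburg, Time-domain evolution of Lorenz-gauge metric perturbations: taming the $\ell=m=1$ gauge instability, arXiv:2606.27016.
\bibitem{Bro} R. W. Brockett, in {\it Open Problems in Mathematical Systems and Control Theory} (Springer, 1999), p.~75.
\bibitem{AW} D. Aeyels and J. L. Willems, Automatica {\bf 28}, 1159 (1992).
\bibitem{MA} L. Moreau and D. Aeyels, Systems Control Lett. {\bf 51}, 395 (2004).
\bibitem{GGH} M. Ghisi, M. Gobbino and A. Haraux, The remarkable effectiveness of time-dependent damping terms for second order evolution equations, arXiv:1506.06915.
\bibitem{Fri} H. Friedrich, Commun. Math. Phys. {\bf 100}, 525 (1985).
\bibitem{H23} P. Hintz, Exterior stability of Minkowski space in generalized harmonic gauge, arXiv:2302.13804.
\bibitem{Mon} V. Moncrief, J. Math. Phys. {\bf 16}, 493 (1975).
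\bibitem{Nom} K. Nomizu, Ann. Math. {\bf 72}, 105 (1960). For Lorentzian metrics see P. T. Chru\'sciel, Commun. Math. Phys. {\bf 189}, 1 (1997).
\bibitem{JX} S. Jin and Z. Xin, Comm. Pure Appl. Math. {\bf 48}, 235 (1995).
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\bibitem{Hor} L. H\"ormander, J. Funct. Anal. {\bf 93}, 270 (1990).
\end{thebibliography}

\end{document}
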